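\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[The noncommutative Rosenthal theorem]
{The noncommutative Rosenthal theorem \\ by order domination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Junge and Parcet: if $N$ is a
von Neumann algebra and $1\le q<2$, every subspace of $L_q(N)$
without a copy of $\ell_q$ embeds into $L_p(N)$ for some $p>q$,
through a two-sided change of density. The case $q=1$ covers the
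reflexive subspaces of $N_*$. The density is the mean absolute value
of an almost extremal Rademacher sum, and the embedding is an
absolutely convergent integral in the crossed product. One argument
works for all $q$ and all $N$.
\end{abstract}

\maketitle

\section*{Introduction}

Changes of density are a basic tool for understanding the subspaces
of $L_p$. Their best known application is the following result from
\cite{Ros}.

\begin{theoA}[Rosenthal]
Each reflexive subspace of a commutative $L_1$ space is isomorphic to
a subspace of $L_p$ for some $p>1$.
\end{theoA}

The passage to von Neumann algebras took a long time. Pisier
\cite{P1} embedded the reflexive subspaces of a predual into an
interpolation space between $L_1$ and a Hilbert space.
Randrianantoanina \cite{Ran} reached a true $L_p$ space for
semifinite algebras. The general case was settled by Junge and Parcet
\cite{JP}, whose main results are the next two theorems. Throughout,
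$N$ is an arbitrary von Neumann algebra, $L_p(N)$ is Haagerup's space,
and subspaces are closed. A \emph{density} is a positive $d\in L_1(N)$
with $\tr(d)=1$.

\begin{theoA}[Junge--Parcet]\label{B}
Each reflexive subspace of $L_1(N)$ is isomorphic to a subspace of
$L_p(N)$ for some $p>1$.
\end{theoA}

\begin{theoA}[Junge--Parcet]\label{C}
Let $1\le q<2$ and let $X\subset L_q(N)$ be a subspace with no
isomorphic copy of $\ell_q$. Then there are an exponent $q<p<2$, a
density $d$ and an isomorphic embedding $u:X\to L_p(N)$ such that
\[ x = d^{\frac1q-\frac1p}\,u(x)+u(x)\,d^{\frac1q-\frac1p}
   \qquad (x\in X). \]
\end{theoA}

Results of Maurey--Pisier and Raynaud--Xu show that such a space $X$
has some type $r>q$. This is where the proof in \cite{JP} starts, and
we start there too. The problem is to construct $d$ and $u$. In
\cite{JP} the density comes from Pisier's factorization theorem when
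$q=1$, and from a differential inequality and an ultrapower of $N$
when $q>1$. The map $u$ comes from an interpolation theorem for
intersections of weighted $L_p$ spaces. That theorem rests on Schur
multipliers, the triangular projection, Pisier's noncommutative
version of Jones' theorem, and Haagerup's reduction to finite
algebras. Ricard and Xu \cite{RiXu} later gave a direct proof of the
interpolation theorem in a dual form, with the same ingredients. For
related inequalities on anticommutators see \cite{P2,PR,Ric}.

The proof given here uses none of these tools. Its first half finds a
density $d$ such that every $x\in X$ satisfies, after a normalization,
\begin{equation}\label{intro1}
 \pm\re x\le 2\big(d^{\frac1q}+k\big)
 \quad\text{for some $k\ge0$ with}\quad \|k\|_q^q\le\|x\|^r .
\end{equation}
This is a form of Nikishin's weak type theorem \cite{Nik}. It follows
from an elementary inequality for two self-adjoint operators. The
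second half shows that \eqref{intro1} allows one to write down the
embedding:
\begin{equation}\label{intro2}
 u(x)=\int_0^\infty e^{-td^\al}\,x\,e^{-td^\al}\,dt,
 \qquad \al=\frac1q-\frac1p .
\end{equation}
The operators $e^{-td^\al}$ do not belong to $N$, but they do belong
to the semifinite crossed product $M$ in which Haagerup's spaces are
defined. There \eqref{intro1} puts the integrand in weak $L_r$, and
the dual action determines how its norms depend on $t$. The integral
then converges absolutely whenever $q<p<r$.

Several ingredients are borrowed. Extracting a density from an almost
extremal family is an idea of Rosenthal \cite{Ros} and Pisier
\cite{P1}, used also in \cite[Section 3]{JP}. For $q=1$, inequality
\eqref{intro1} is a predual version of Pisier's estimate; see Remark
\ref{pisier}. Formula \eqref{intro2} is the classical solution of the
Lyapunov equation \cite{He}. It appears in \cite{RiXu}, in an
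approximation step with a bounded invertible density. The description
of $L_p(N)$ inside weak $L_p$ of $M$ comes from \cite{Terp,FK}, and
the way we split the integral is the Lions--Peetre method of means
\cite{BL}. What appears to be new is the proof of \eqref{intro1} for
all $q$ at once, and the observation that it makes \eqref{intro2}
converge.

Section 1 treats the integral \eqref{intro2}, and Section 2 proves
\eqref{intro1}. These two sections are independent of each other and
use only the basic properties of Haagerup's spaces and of singular
numbers. Theorems \ref{B} and \ref{C} are deduced in Section 3.

\numberwithin{equation}{section}

\section{An integral formula}

We first recall Haagerup's construction, following \cite{Terp}. Let
$M$ be the crossed product of $N$ by a modular group. It carries a
normal semifinite faithful trace $\tau$ and a dual action
$(\theta_s)_{s\in\mathbb R}$ with $\tau\circ\theta_s=e^{-s}\tau$ and
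fixed point algebra $N$. The $\tau$-measurable operators form a
topological $*$-algebra $L_0(M)$ for convergence in measure, on which
each $\theta_s$ acts continuously. By definition,
\[ L_p(N)=\big\{x\in L_0(M) : \theta_s(x)=e^{-s/p}x
   \text{ for all } s\big\}. \]
The space $L_1(N)$ is identified with $N_*$, the functional $\tr$ is
evaluation at $1$, and $\|x\|_p=\tr(|x|^p)^{1/p}$. H\"older's
inequality and the usual duality hold. We write $\re x=(x+x^*)/2$.

For $y\in L_0(M)$ and $s>0$ consider the singular numbers
\[ \mu_s(y)=\inf\big\{\|ye\| : e\in M \text{ a projection},\
   \tau(1-e)\le s\big\}. \]
Convergence $y_n\to0$ in measure means that $\mu_s(y_n)\to0$ for all
$s>0$. By \cite[Lemma 2.5]{FK}, $\mu_s$ is increasing on positive
operators, and for contractions $a,b\in M$ we have
\[ \mu_{s+s'}(y+z)\le\mu_s(y)+\mu_{s'}(z), \qquad
   \mu_s(ayb)\le\mu_s(y). \]
By \cite[Lemma 4.8]{FK},
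\begin{equation}\label{weak}
 \mu_s(x)=s^{-1/p}\|x\|_p \qquad (x\in L_p(N)).
\end{equation}
We also note that, for self-adjoint $y$ and $z$,
\begin{equation}\label{order}
 \pm y\le z \quad\Longrightarrow\quad \mu_{2s}(y)\le2\mu_s(z).
\end{equation}
Indeed, if $e$ is the support of $y_+$, then $y_+\le eze$ and
$y_-\le(1-e)z(1-e)$.

For $1\le m<\infty$, the symbol $L_m(M)$ denotes the \emph{tracial}
$L_m$ space of $(M,\tau)$. It is a Banach space with norm
$\|y\|_{L_m(M)}=(\int_0^\infty\mu_s(y)^m\,ds)^{1/m}$, and
\begin{equation}\label{tracial}
 \mu_s(y)\le s^{-1/m}\|y\|_{L_m(M)}, \qquad
 \|\theta_s(y)\|_{L_m(M)}=e^{-s/m}\|y\|_{L_m(M)} .
\end{equation}
In particular, convergence in $L_m(M)$ implies convergence in measure.
The aim of this section is the following result.

\begin{theorem}\label{integral}
Let $1\le q<p<r<\infty$ and $\al=\frac1q-\frac1p$. Let $X$ be a Banach
space, $T:X\to L_q(N)$ a linear contraction and $d$ a density. Suppose
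that for each $x\in X$ there is a positive $k\in L_q(N)$ with
\begin{equation}\label{dom}
 \pm\re Tx\le2\big(d^{\frac1q}+k\big), \qquad
 \|k\|_q^q\le\|x\|^r .
\end{equation}
Then there is a linear map $u:X\to L_p(N)$ with $\|u\|\le c(p,q,r)$
and
\[ Tx=d^\al u(x)+u(x)d^\al \qquad (x\in X). \]
\end{theorem}

The density need not be faithful. For $t>0$ put
\[ g_t=e^{-td^\al}\in M, \qquad P_tx=g_t\,(Tx)\,g_t\in L_0(M). \]
Each $g_t$ is a positive contraction. Since
$\theta_s(d^\al)=e^{-\al s}d^\al$, we have
\begin{equation}\label{scale}
 \theta_s(P_tx)=e^{-s/q}\,P_{te^{-\al s}}\,x .
\end{equation}

\begin{lemma}\label{decay}
In the situation of Theorem \ref{integral}, let $q<m<r$ and
$\gamma(m)=(\frac1q-\frac1m)/\al$. Then
\[ \|P_tx\|_{L_m(M)}\le c(m,p,q,r)\,t^{-\gamma(m)}\,\|x\|
   \qquad (t>0,\ x\in X). \]
\end{lemma}

\begin{proof}
Let $\|x\|\le1$. We begin with $t=1$. Write $g=g_1$ and
$b=\sup_{\lambda\ge0}\lambda^{1/q}e^{-2\lambda^\al}<\infty$, so that
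$gd^{1/q}g\le b$. Fix $s>0$ and apply \eqref{dom} to the vector
$s^{1/r}x$. The resulting $k$ has $\|k\|_q^q\le s$, so $\mu_s(k)\le1$
by \eqref{weak}, and
\[ \pm g(\re Tx)g\le2s^{-1/r}(b+gkg). \]
Since $\mu_s(b+gkg)\le b+1$, it follows from \eqref{order} that
\[ \mu_{2s}\big(g(\re Tx)g\big)\le4(b+1)s^{-1/r}. \]
The same bound holds for $\im Tx=\re T(-ix)$. Adding the two gives the
first of the estimates
\[ \mu_{4s}(P_1x)\le8(b+1)s^{-1/r}, \qquad
   \mu_s(P_1x)\le\mu_s(Tx)\le s^{-1/q}, \]
and the second is \eqref{weak}. As $q<m<r$, the first estimate bounds
$\int_0^1\mu_s(P_1x)^m\,ds$ and the second bounds
$\int_1^\infty\mu_s(P_1x)^m\,ds$. This settles $t=1$.

For general $t$, choose $s\in\mathbb R$ with $t=e^{-\al s}$. By
\eqref{scale} we have $P_tx=e^{s/q}\theta_s(P_1x)$, and
\eqref{tracial} gives
\[ \|P_tx\|_{L_m(M)}=e^{s(\frac1q-\frac1m)}\|P_1x\|_{L_m(M)}
   =t^{-\gamma(m)}\|P_1x\|_{L_m(M)} . \qedhere \]
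\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{integral}]
\emph{Step 1. Definition of $u$.} The map $t\mapsto g_t$ is of class
$C^1$ on $(0,\infty)$ for the operator norm, with derivative
$-d^\al g_t$. Moreover $P_tx=g_{t-\delta}(P_\delta x)g_{t-\delta}$ for
$t>\delta>0$. By Lemma \ref{decay}, $t\mapsto P_tx$ is therefore of
class $C^1$ on $(0,\infty)$ with values in $L_m(M)$ for each $q<m<r$,
and
\begin{equation}\label{ode}
 \frac{d}{dt}P_tx=-J(P_tx), \qquad\text{where } J(y)=d^\al y+yd^\al .
\end{equation}
For $0<\eps<R<\infty$ let $I(\eps,R)=\int_\eps^RP_tx\,dt$. This is a
limit in measure of Riemann sums, so it does not depend on $m$. For
the same reason the maps $\theta_s$ and $J$, which are continuous on
$L_0(M)$, can be taken inside the integral.

Fix $q<m_0<p<m_1<r$. Then $\gamma(m_0)<1<\gamma(m_1)$. By Lemma
\ref{decay}, the integrals
\[ v_0=\int_0^1P_tx\,dt\in L_{m_0}(M), \qquad
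   v_1=\int_1^\infty P_tx\,dt\in L_{m_1}(M) \]
converge absolutely, with norms at most $c(p,q,r)\|x\|$. Put
$u(x)=v_0+v_1$. The map $u$ is linear, and $I(\eps,R)\to u(x)$ in
measure as $\eps\to0$ and $R\to\infty$.

\emph{Step 2. The map $u$ is bounded into $L_p(N)$.} By \eqref{scale},
a change of variable and the identity $\frac1q-\al=\frac1p$,
\[ \theta_s\big(I(\eps,R)\big)
   =e^{-s/p}\,I\big(\eps e^{-\al s},Re^{-\al s}\big). \]
In the limit we get $\theta_s(u(x))=e^{-s/p}u(x)$, that is,
$u(x)\in L_p(N)$. Now \eqref{weak} and \eqref{tracial} give
\[ \|u(x)\|_p=2^{1/p}\mu_2(u(x))
   \le2\big(\mu_1(v_0)+\mu_1(v_1)\big)
   \le2\big(\|v_0\|_{L_{m_0}(M)}+\|v_1\|_{L_{m_1}(M)}\big). \]

\emph{Step 3. The equation.} Integrating \eqref{ode} we find
\[ J\big(I(\eps,R)\big)=P_\eps x-P_Rx . \]
As $R\to\infty$, the term $P_Rx$ tends to $0$ by Lemma \ref{decay}.
Since $0\le1-g_\eps\le\eps d^\al$, we have $g_\eps\to1$ in measure as
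$\eps\to0$, and so $P_\eps x\to Tx$ in measure. Hence $J(u(x))=Tx$.
\end{proof}

\section{A Nikishin-type inequality}

We now produce a density satisfying \eqref{dom}. Let $1\le q<r\le2$
and let $(\eps_j)$ be independent uniform random signs. For a
real-linear map $T:X\to L_q(N)$, let $t_r(T)$ be the least constant
$C$ such that
\[ \Big(\E\Big\|\sum_j\eps_jTx_j\Big\|_q^q\Big)^{1/q}
   \le C\Big(\sum_j\|x_j\|^r\Big)^{1/r} \]
for all finite families $(x_j)$ in $X$. We say that $T$ has type $r$
if $t_r(T)<\infty$. Note that $\|T\|\le t_r(T)$. Since $q\le2$, the
constant $t_r(T)$ is at most the usual type constant, which is defined
with second moments.

\begin{theorem}\label{nikishin}
Let $1\le q<r\le2$ and let $T:X\to L_q(N)$ be linear with
$t_r(T)\le1$. Then there is a density $d$ such that for each $x\in X$
some positive $k\in L_q(N)$ satisfies \eqref{dom}.
\end{theorem}

We shall use McCarthy's inequality \cite{Mc}: for positive
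$a,b\in L_q(N)$,
\begin{equation}\label{super}
 \|a\|_q^q+\|b\|_q^q\le\|a+b\|_q^q .
\end{equation}
For $q=1$ this is an equality. For $1<q\le2$, operator monotonicity of
$\lambda\mapsto\lambda^{q-1}$ gives $\tr(a^q)\le\tr(a(a+b)^{q-1})$ and
$\tr(b^q)\le\tr(b(a+b)^{q-1})$, and \eqref{super} is their sum.

The next lemma says that if adding $\pm y$ barely increases the norm
of $S$, then $y$ is dominated by $2|S|$ up to a small error.

\begin{lemma}\label{twopoint}
Let $S,y\in L_q(N)$ be self-adjoint. There is a positive $k\in L_q(N)$
such that $\pm y\le2(|S|+k)$ and
\[ \|k\|_q^q\le\frac{\|S+y\|_q^q+\|S-y\|_q^q}{2}-\|S\|_q^q . \]
\end{lemma}

\begin{proof}
Let $h=\frac12(|S+y|+|S-y|)$. Since $S$ and $y$ are the half sum and
the half difference of $S+y$ and $S-y$, we have $\pm S\le h$ and
$\pm y\le h$. Let $e\in N$ be the support of $S_+$, let $v$ be the
self-adjoint unitary $2e-1$, and put
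\[ h'=\tfrac12(h+vhv)=ehe+(1-e)h(1-e). \]
The second expression shows that $h'\ge eSe-(1-e)S(1-e)=|S|$. Thus
$k=h'-|S|$ is positive. The first expression shows that $h\le2h'$ and
$\|h'\|_q\le\|h\|_q$. Hence $\pm y\le2h'=2(|S|+k)$. By \eqref{super}
and convexity,
\[ \|S\|_q^q+\|k\|_q^q\le\|h'\|_q^q\le\|h\|_q^q
   \le\frac{\|S+y\|_q^q+\|S-y\|_q^q}{2} . \qedhere \]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nikishin}]
Let $Ax=\re Tx$ and $\kappa=t_r(A)\le1$. For each $n\ge1$ choose a
finite family $(x_{n,j})_j$ in $X$ with $\sum_j\|x_{n,j}\|^r\le1$ such
that the random sum $S_n=\sum_j\eps_jAx_{n,j}$ satisfies
\[ \E\|S_n\|_q^q\ge\kappa^q-\tfrac1n . \]
Put $D_n=\E|S_n|$. This is a positive element of $L_q(N)$ with
$\|D_n\|_q\le1$.

Let $x\in X$. The type inequality for the family $(x_{n,j})_j$
enlarged by $x$ gives
\[ \E\,\frac{\|S_n+Ax\|_q^q+\|S_n-Ax\|_q^q}{2}
   \le\kappa^q\big(1+\|x\|^r\big)^{q/r}\le\kappa^q+\|x\|^r . \]
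Apply Lemma \ref{twopoint} to $S_n$ and $Ax$ for each of the finitely
many choices of signs. Let $k_n$ be the average of the resulting
operators $k$. By convexity of $\|\cdot\|_q^q$,
\begin{equation}\label{approx}
 \pm Ax\le2(D_n+k_n), \qquad k_n\ge0, \qquad
 \|k_n\|_q^q\le\|x\|^r+\tfrac1n .
\end{equation}

It remains to pass to the limit. Fix a free ultrafilter on
$\mathbb N$. For a bounded sequence $(y_n)$ in $L_q(N)$, let
$\Lim y_n$ be its weak limit along the ultrafilter if $q>1$. If $q=1$,
let $\Lim y_n$ be the normal part of its weak$^*$ limit in $N^*$.
Taking the normal part is a positive contractive projection of $N^*$
onto $N_*$ \cite[Section III.2]{Tak}. So in both cases $\Lim$ is
linear and positive, fixes constant sequences, and satisfies
$\|\Lim y_n\|_q\le\limsup\|y_n\|_q$. With $D=\Lim D_n$ and
$k=\Lim k_n$, \eqref{approx} becomes
\[ \pm Ax\le2(D+k), \qquad k\ge0, \qquad \|k\|_q^q\le\|x\|^r . \]
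The element $D$ is positive, has $\|D\|_q\le1$, and does not depend on
$x$. Take $d=(D/\|D\|_q)^q$ if $D\ne0$, and any density if $D=0$. Then
$D\le d^{1/q}$, and \eqref{dom} follows.
\end{proof}

\begin{rem}\label{pisier}
Let $q=1$, let $a\in N$ with $0\le a\le1$, and let $\|x\|\le1$.
Applying \eqref{dom} to $x/\lambda$ gives
$|\tr(a\re Tx)|\le2(\lambda\tr(da)+\lambda^{1-r})$ for all
$\lambda>0$. Optimizing in $\lambda$ yields
$\|T^*a\|\le4\tr(da)^{1-1/r}$. Estimates of this kind for maps on
$C^*$-algebras are due to Pisier \cite{P1}.
\end{rem}

\section{Subspaces of noncommutative $L_q$}

The two preceding sections combine into a factorization theorem.

\begin{theorem}\label{factor}
Let $1\le q<r\le2$ and let $T:X\to L_q(N)$ be a linear map of type
$r$. There is a density $d$ with the following property. For every
$q<p<r$ there is a linear map $u:X\to L_p(N)$ with
\[ Tx=d^{\frac1q-\frac1p}u(x)+u(x)d^{\frac1q-\frac1p} \]
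and
\[ \tfrac12\|Tx\|_q\le\|u(x)\|_p\le c(p,q,r)\,t_r(T)\,\|x\|
   \qquad (x\in X). \]
\end{theorem}

\begin{proof}
We may assume $t_r(T)=1$, so that $T$ is a contraction. Theorem
\ref{nikishin} provides $d$, and Theorem \ref{integral} provides $u$
and the upper bound. The lower bound is H\"older's inequality, because
$\|d^\al\|_{1/\al}=1$ for $\al=\frac1q-\frac1p$.
\end{proof}

To apply this to subspaces we use the same two facts about type as
\cite{JP}. Let $1\le q<2$.
\begin{itemize}
\item[a)] A Banach space that does not contain the spaces $\ell_q^n$
uniformly has type $r$ for some $q<r\le2$. This is the theorem of
Maurey, Pisier and Krivine; see \cite{MP} and \cite[Chapter 13]{MS}.
\item[b)] A subspace of $L_q(N)$ that contains the spaces $\ell_q^n$
uniformly contains an isomorphic copy of $\ell_q$. This is due to
Raynaud and Xu \cite[Theorem 5.1]{RaXu}.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{C}]
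By b), the space $X$ does not contain the $\ell_q^n$ uniformly. By a),
it has type $r$ for some $q<r\le2$. Apply Theorem \ref{factor} to the
inclusion $X\to L_q(N)$, with any $q<p<r$. The two norm estimates show
that $u$ is an isomorphic embedding.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
A reflexive space contains no copy of $\ell_1$, so Theorem \ref{C}
applies with $q=1$.
\end{proof}

\begin{rem}
The auxiliary statements for linear maps in \cite{JP} assume that
$T^*$ has cotype $r'$, rather than that $T$ has type $r$. The two
assumptions agree for $q>1$, since $L_q(N)$ is then $K$-convex. For
$q=1$ the cotype assumption is formally weaker, and it is not needed
for Theorems \ref{B} and \ref{C}. The interpolation theorems of
\cite{JP,RiXu}, which are of independent interest, are bypassed here
and not reproved.
\end{rem}

\bigskip

\noindent\textbf{2020 Mathematics Subject Classification:} Primary
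46L52, Secondary 46B25.

\noindent\textbf{Keywords:} change of density, Haagerup $L_p$ spaces,
Nikishin's theorem, reflexive subspaces.

\end{document}
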